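\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathrm{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Achieving the Capacity of the Noisy Multi-Copy Torn-Paper Channel in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noisy multi-copy torn-paper channel, $K$ copies of a length-$N$ codeword suffer insertions, deletions, and substitutions and are cut independently. The surviving fragments are pooled. The errors at a coordinate may be arbitrarily correlated across the copies. We determine the capacity when the cut probability satisfies $p_N\log N\to\alpha$, and we prove a strong converse. We also introduce \textit{staggered revelation}, which achieves every rate below capacity with encoding time $N^{1+o(1)}$ and decoding time $N^{K+1+o(1)}$. These exponents do not depend on the gap to capacity. For one noisy copy, and for any number of noiseless binary copies, decoding also takes time $N^{1+o(1)}$.
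\end{abstract}

\section{Introduction}

The torn-paper channel (TPC) breaks a length-$N$ codeword after each coordinate with probability $p_N$ and returns the fragments in no particular order. It is the basic model of strand breakage in DNA storage. A stored DNA sequence, however, exists in several copies that break at different places. The fragments contain insertions, deletions, and substitutions, and an error made before copying is shared by all copies.

For one noiseless copy and
\[
  p_N\log N\longrightarrow\alpha\in(0,\infty),
\]
the capacity is $e^{-\alpha}$~\cite{SV}. Xu and Wang~\cite{XW} reached this rate in polynomial time by \textit{successive revelation}, and Liu and Raviv~\cite{LRcodes} did so by a related method. For one copy with binary symmetric noise, the capacity was recently determined~\cite{RVS,LRnoisy}, but to our knowledge no polynomial-time code was known to attain it. Several copies raise a further difficulty, because their fragments overlap. A fragment that cannot be placed on its own may be placed as part of a group, and the decoder is not told the groups.

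This paper solves both the capacity problem and the coding problem for $K$ noisy copies. Informally, the fragments from a stretch of the codeword carry
\begin{equation}
  \max_{S}\ \min_{\pi}\
  \Big\{\sum_{A\in\pi}\big(H(Y_A)-\log N\big)-H(Y_S\mid X)\Big\}
  \label{eq:informal}
\end{equation}
bits. Here $S$ is a set of fragments, $\pi$ is a partition of $S$, and $Y_A$ is the content of the fragments in $A$. The capacity is the largest mean of~\eqref{eq:informal} per coordinate. For example, two copies sent through independent binary symmetric channels with crossover probability $\delta$ have capacity
\[
  2c_1e^{-\alpha/c_1}-c_2e^{-2\alpha/c_2},
  \qquad c_1=1-H_2(\delta),\quad c_2=1-H_2\big(2\delta(1-\delta)\big).
\]

Our codes use \textit{staggered revelation}. The codeword is divided into cells of length $\Theta(\log N)$. From the received fragments, the decoder builds one probability distribution that predicts the content of a cell. It then reveals the cells bit by bit, with a random delay for each cell. As in successive revelation, the bits already recovered sharpen the later predictions. The decoder never has to decide where a fragment belongs, and the delays remove the need to choose a rate for each stage. For one copy, the scheme reaches capacity in \textit{almost-linear time}, even with insertions and deletions.

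Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} defines the channel. Section~\ref{sec:results} states the results. The codes are described in Section~\ref{sec:construction} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:converse} proves the converse and evaluates the capacity in special cases. Section~\ref{sec:conclusion} closes with open questions.

\section{Related Work}
\label{sec:related}

The first structured TPC codes with proven rates used a fixed pilot~\cite{SV,LRlocal}. The capacity-achieving codes of~\cite{XW,LRcodes} reuse decoded data as a pilot and place fragments by exact matching. All of these assume one noiseless copy. Ravi, Vahid, and Shomorony~\cite{RVS} treated fragment loss and gave a random-coding bound for binary symmetric noise. Liu and Raviv~\cite{LRnoisy} proved the matching weak converse, which gives $c_1e^{-\alpha/c_1}$ for independent cuts. Walter \textit{et al.}~\cite{Walter} evaluated codes for substitutions by simulation and left insertions and deletions open. Abu-Sini and Heckel~\cite{AH} correct adversarial cuts and edits, at a superlogarithmic cost per edit.

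Overlapping fragments arise in the shotgun sequencing channel. Its noiseless capacity was found in~\cite{shotgun}, and Corollary~\ref{cor:closed}(b) is the analogue of that formula. With erasures, the bounds of~\cite{NKP,ANK} do not meet in general. Repeated reads of unbroken strands were studied in~\cite{Lenz,WM}. Goyal \textit{et al.}~\cite{Goyal} added substitution errors shared between reads. These three works determine the capacity when the noise is small relative to the strand length. We need no such restriction.

Several of our tools are borrowed. The random shift and the reuse of decoded bits follow~\cite{XW}. Coding across strands one position at a time appears in~\cite{Geno}, and the delays resemble Foschini's diagonal layering~\cite{Foschini}. We also use concatenation~\cite{Forney} and Gallager's mapping for nonuniform inputs~\cite{Gallager}. Revealing block boundaries is standard for synchronization channels~\cite{Dobrushin,FD}. The minimum in~\eqref{eq:informal} is a Dilworth truncation~\cite{Lovasz}. The converse follows the information-spectrum method~\cite{VH} and uses a subsample in the spirit of Maurey's empirical method~\cite{Pisier}. Its counterpart for nonoverlapping fragments with binary symmetric noise is~\cite[Proposition~1]{LRnoisy}.

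\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Logarithms have base two, $H_2$ is the binary entropy function, $[n]=\{1,\ldots,n\}$, and $z^+=\max\{z,0\}$. The set $\calB^{\le d}$ consists of the strings over $\calB$ of length at most $d$, including the empty string. An event holds \textit{with high probability} (whp) if its probability tends to one as $N\to\infty$. Implied constants may depend on the channel and on parameters fixed before $N$. They never depend on the message or the codeword.

\subsection{Channel Model}

Fix finite alphabets $\calA$ and $\calB$, integers $K,d\ge1$, and $\kappa\in(0,1]$. A \textit{noise law} $W$ assigns to each symbol of $\calA$ a distribution on $(\calB^{\le d})^K$. The channel acts on $X\in\calA^N$ in three independent steps.
\begin{enumerate}
\item Each coordinate independently produces $K$ strings according to $W$, one for each copy. The \textit{trace} of an interval of coordinates in copy $k$ is the concatenation of the strings that it produces for that copy.
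\item Each copy is cut between each pair of adjacent coordinates independently with probability $p_N$, where $p_N\log N\to\alpha\in(0,\infty)$. The traces of the resulting intervals are the \textit{fragments}.
\item Each fragment is retained independently with probability $\kappa$.
\end{enumerate}
The output $\calY$ is the multiset of retained fragments. Fragments keep their orientation and carry no position or copy number.

The model includes independent edit errors in each copy. It also includes edit errors made once before copying, followed by independent edit errors in each copy. The original TPC has $K=\kappa=1$ and no noise.

For a word $x$ and $J\subseteq[K]$, let $W(y_J\mid x)$ be the probability that the traces of $x$ in the copies of $J$ are $y_J$. We assume that all copies have the same marginal law $W_1$ and that
\begin{equation}
  C_W\triangleq\lim_{b\to\infty}\frac1b\max_{X\in\calA^b}I(X;Y_1)>0,
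  \label{eq:CW}
\end{equation}
where the maximum is over distributions of $X$ and $Y_1$ is its trace in one copy. The limit exists by subadditivity. It is the capacity of one uncut copy~\cite{Dobrushin}.

\subsection{Codes and Error Criterion}

A code has a message set $\calU_N$, an encoder $\calU_N\to\calA^N$, and a decoder that maps $\calY$ to an estimate $\widehat U$. Its rate is $N^{-1}\log|\calU_N|$, and the message $U$ is uniform. The capacity $C$ is the supremum of the limiting rates of code sequences with $\Pr(\widehat U\ne U)\to0$.

As in~\cite{XW}, our codes depend on a random public design $D_N$, and $P_e(u\mid D_N)$ denotes the error probability of message $u$ under that design. Running times count arithmetic operations, comparisons, and draws of random symbols at unit cost.

\section{Main Results}
\label{sec:results}

We make~\eqref{eq:informal} precise on a grid. Fix an integer $t\ge2$ and put
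\[
  s\triangleq t^2,\qquad r\triangleq\floor{(\log N)/s},\qquad
  \beta\triangleq1+\log(td+1).
\]
A \textit{block} has $t$ coordinates, a \textit{slot} has $r$ blocks, and a \textit{cell} has $s$ slots. Thus a slot has about $(\log N)/t$ coordinates, and a cell has about $t\log N$.

\begin{definition}[Patterns]
A pattern is a subset of $[K]\times[s]$. Its pieces are its maximal subsets of the form $\{k\}\times\{a,a+1,\ldots,a'\}$. We write $S\preceq\omega$ if $S$ is a union of pieces of $\omega$. We write $\pi\vdash S$ if $\pi$ partitions $S$ into nonempty unions of pieces of $S$.

The random pattern $\omega^\circ$ is formed by including each pair $(k,a)$ independently with probability $e^{-\alpha/t}$ and then retaining each piece independently with probability $\kappa$.
\end{definition}

The pattern $\omega^\circ$ describes which slots of a cell arrive uncut in each copy.

\begin{definition}[Value of a pattern]
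A profile $P=(P_1,\ldots,P_s)$ is a list of distributions on $\calA^t$. For $X\sim P_a$ with traces $Y_1,\ldots,Y_K$, let $H_a(J)=H(Y_J)$ and $H_a'(J)=H(Y_J\mid X)$. For a pattern $A$, let $A_a=\{k:(k,a)\in A\}$ and
\[
  h(A)\triangleq\frac1s\sum_{a=1}^sH_a(A_a),\qquad
  g(A)\triangleq\frac1s\sum_{a=1}^sH_a'(A_a).
\]
With $\hat h(\emptyset)=0$, define
\begin{equation}
  \hat h(S)\triangleq\min_{\pi\vdash S}\sum_{A\in\pi}\big(h(A)-1\big),\qquad
  \Phi_P(\omega)\triangleq\max_{S\preceq\omega}\big\{\hat h(S)-g(S)\big\},\qquad
  C_t\triangleq\frac1t\max_P\E\,\Phi_P(\omega^\circ).
  \label{eq:Ct}
\end{equation}
\end{definition}

The functions $h$ and $g$ measure entropy in units of $\log N$ bits. Both are monotone and subadditive.

\begin{theorem}[Capacity]
\label{thm:capacity}
There is a constant $c_0$, depending only on $K,\alpha,d$, and $|\calB|$, such that for every $t\ge2$,
\begin{equation}
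  C_t-\frac{K\beta+3}{t}\le C\le C_t+\frac{c_0}{t}.
  \label{eq:sandwich}
\end{equation}
In particular, $C=\lim_{t\to\infty}C_t$. For every code sequence whose rates converge to a number above $C$, the error probability tends to one.
\end{theorem}

The formula can be read as follows. The decoder uses the pieces in $S$ and ignores the others. A false assembly of these pieces takes each group $A\in\pi$ from a different cell, and each group has about $N$ possible sources. The minimizing partition describes the most numerous kind of false assembly. In general the formula is a limit, as is~\eqref{eq:CW}, and~\eqref{eq:sandwich} bounds the error at each finite $t$.

\begin{theorem}[Polynomial-time achievability]
\label{thm:poly}
For every $0\le R<C$, there is a random public design $D_N$ for $\calU_N=\F^{\floor{RN}}$ such that
\begin{equation}
  \max_{u\in\calU_N}\E\,P_e(u\mid D_N)\longrightarrow0.
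  \label{eq:ensemble}
\end{equation}
Sampling the design and encoding take time $N^{1+o(1)}$. Decoding takes time $N^{K+1+o(1)}$.
\end{theorem}

By Markov's inequality, a sampled design is whp a deterministic code with vanishing average error. The rate affects the running times only through the $o(1)$ terms.

\begin{theorem}[Almost-linear decoding]
\label{thm:linear}
If
\[
  0\le R<R_{\mathrm{lin}}\triangleq C_W\Big[1-\big(1-\kappa e^{-\alpha/C_W}\big)^K\Big],
\]
then the conclusion of Theorem~\ref{thm:poly} holds with decoding time $N^{1+o(1)}$.
\end{theorem}

\begin{corollary}[Closed forms]
\label{cor:closed}
For $0<\delta<1/2$, let $c_1=1-H_2(\delta)$ and $c_2=1-H_2(2\delta(1-\delta))$.
\begin{enumerate}
\item[(a)] For one copy and any noise law, $C=\kappa C_We^{-\alpha/C_W}$.
\item[(b)] For $K$ noiseless binary copies, $C=1-(1-\kappa e^{-\alpha})^K$.
\item[(c)] For two copies with independent binary symmetric noise of crossover probability $\delta$,
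\[
  C=2\kappa c_1e^{-\alpha/c_1}-\kappa^2c_2e^{-2\alpha/c_2}.
\]
\item[(d)] If all $K$ copies share the same binary symmetric noise, then $C\ge c_1-(1-\kappa e^{-\alpha})^K$.
\end{enumerate}
In cases (a) and (b), $C=R_{\mathrm{lin}}$, so capacity is achieved in almost-linear time.
\end{corollary}

Shared errors behave differently from independent ones. In case (c), the second copy at most doubles the capacity. In case (d), take $\kappa=1$ and $c_1=\alpha^{3/2}$ with $\alpha$ small. One copy has capacity $c_1e^{-1/\sqrt\alpha}$, while two copies have capacity at least $c_1(1-\sqrt\alpha)$. A second copy can therefore multiply the capacity by an arbitrarily large factor.

\section{The Staggered-Revelation Construction}
\label{sec:construction}

An outer code maps the message to $m$ \textit{labels} $V_1,\ldots,V_m\in\F^n$, where $n=\Theta(\log N)$ and $mn=\Theta(N)$. An inner scheme writes label $i$ into cell $i$. We use as many cells as fit and fill the remaining coordinates with a fixed symbol. At the receiver, the inner scheme turns $\calY$ into a \textit{predictor}, which is a probability distribution $q$ on $\F^n$. Its quality is measured by
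\begin{equation}
  \gain(q)\triangleq\sum_{i=1}^m\log\big(2^nq(V_i)\big).
  \label{eq:gain}
\end{equation}
The outer code converts this gain into message bits. We describe it first and then give two inner schemes, one for Theorem~\ref{thm:poly} and one for Theorem~\ref{thm:linear}.

\subsection{Outer Encoder}

Fix rates $R<R'$ with $R'N\le mn$. Choose a constant $\epsilon\in(0,1/2)$ with $8\epsilon mn\le(R'-R)N$, and set
\[
  \rho\triangleq1-\frac{R'N}{mn},\qquad
  T\triangleq\ceil{n/\epsilon},\qquad
  B\triangleq\Big\lceil\frac{mn}{T\sqrt n}\Big\rceil,\qquad
  \nu\triangleq\frac{mn}{TB}\sim\sqrt n.
\]
The outer design consists of the following independent uniform choices.
\begin{enumerate}
\item Label $i$ receives a delay $\tau_i\in[T]$. Its $j$th bit belongs to \textit{stage} $\tau_i+j$.
\item Each bit is assigned to one of the $B$ \textit{buckets} of its stage.
\item A bucket with $\ell$ bits receives a binary generator matrix with $\ell$ columns and $(\ell-\ceil{(\rho+4\epsilon)\nu})^+$ rows.
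\item A shift $Z\in\F^{mn}$ is drawn.
\end{enumerate}

In each stage, the inputs of the generator matrices together hold one Reed--Solomon codeword. It has $\ceil{\log m}$-bit symbols, of which $2\ceil{m/n^2}$ are parity symbols. A stage has at most $m$ bits, so the field is large enough. The message fills the information symbols. Unused inputs, including those of stages too small for the parity symbols, are zero. The encoder applies the generator matrices and adds $Z$ to obtain the labels.

There are at most $(1+\epsilon)TB$ buckets and $O(n)$ stages. Hence, for large $N$, the number of available message bits is at least
\[
  mn-(1+\epsilon)TB\ceil{(\rho+4\epsilon)\nu}-O(m)\ge(1-\rho-8\epsilon)mn\ge RN.
\]
If some bucket has more than $n/\sqrt{\log n}$ bits, we skip step~3, the encoder outputs $Z$, and the decoder declares failure.

\subsection{Outer Decoder}

The decoder processes the stages in increasing order. When it reaches bit $j$ of label $i$, it has already decoded the preceding bits $v_{<j}$ of that label. It assigns to the value $v_j$ the smoothed probability
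\begin{equation}
  (1-\epsilon)\,q(v_j\mid v_{<j})+\epsilon/2,
  \label{eq:smooth}
\end{equation}
where an undefined conditional probability is taken to be $1/2$. For each bucket, it searches for the input whose shifted codeword maximizes the product of these probabilities. It then decodes the Reed--Solomon code of the stage and re-encodes, which reveals all bits of the stage.

Each search takes time $N^{o(1)}$. A Reed--Solomon code with $2e$ parity symbols can be encoded, and decoded from $e$ errors, in time linear in its length up to polylogarithmic factors~\cite{Gao}. The outer code therefore needs time $N^{1+o(1)}$ and $O(N)$ evaluations of conditional probabilities of $q$.

\subsection{Tags}

Both inner schemes use short random words that can be recognized inside a noisy fragment. Fix $0<\gamma<C_W$. By~\eqref{eq:CW}, there are an integer $b$ and a distribution $P^*$ on $\calA^b$ whose mutual information $I^*=I(X;Y_1)$ satisfies
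\begin{equation}
  I^*-\log(bd+1)>\gamma b.
  \label{eq:tagrate}
\end{equation}
A \textit{tag} $\mu$ is a word of length $\Delta\triangleq b\ceil{\sqrt{\log N}}$ made of independent segments with law $P^*$. Let $Q^*(y)=\E\,W_1(y\mid\mu)$. The tag \textit{accepts} a string $y$ if $y$ is nonempty and
\[
  W_1(y\mid\mu)>2^{\gamma\Delta}Q^*(y).
\]
An accepted string has length at most $d\Delta$.

Put $L\triangleq\ceil{\log^3N}$. The \textit{class} of cell $i$ is $i\bmod L$. Cells of the same class use the same tags. All tags are drawn independently as part of the public design. If a received fragment is longer than $dL$, either scheme returns the uniform predictor.

\subsection{The Assembly Scheme}

Choose a profile $P$ with $\E\,\Phi_P(\omega^\circ)\ge tC_t-1$ whose probabilities are multiples of $2^{-w}$ for some constant $w\ge1$. This is possible by continuity. Fix maps $\F^w\to\calA^t$ that send the uniform distribution to $P_1,\ldots,P_s$. Applied block by block, they turn a label $v$ of $n=srw$ bits into slot words $x_1(v),\ldots,x_s(v)$. The cell is
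\[
  \mu_0\,\|\,x_1(v)\,\|\,\mu_1\,\|\cdots\|\,x_s(v)\,\|\,\mu_s,
\]
where $\|$ is concatenation and $\mu_0,\ldots,\mu_s$ are the tags of its class. Thus $m\sim N/(t\log N)$.

Tags will locate the ends of a slot only approximately. Call two strings \textit{close}, written $y\approx y'$, if they can be made equal by deleting at most $d\Delta$ symbols from each end of each. Every string is close to at most $N^{o(1)}$ strings. Let $Y_1,\ldots,Y_K$ be the traces of slot $a$ for a uniform label, and define
\[
  Q_a(y_J)\triangleq\Pr\{Y_J=y_J\},\qquad
  Q_a^+(y_J)\triangleq\sum_{\psi:J\to[K]}\Pr\{Y_{\psi(k)}\approx y_k\text{ for all }k\in J\}.
\]
Then $\sum_{y_J}Q_a^+(y_J)\le N^{o(1)}$. A tuple $y_J$ is \textit{admissible} for slot $a$ if
\begin{equation}
  Q_a^+(y_{J'})\le2^{-r(H_a(J')-\beta|J'|)}\qquad\text{for every nonempty }J'\subseteq J.
  \label{eq:admissible}
\end{equation}

For each of the $2^{Ks}$ patterns $S$, the receiver performs three steps.

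\textit{Listing.} Each piece $\{k\}\times\{a,\ldots,a'\}$ of $S$ gets its own list. An \textit{entry} consists of a received fragment, a class, and an occurrence in that fragment of a factorized substring
\[
  z_{a-1}\,\|\,y_a\,\|\,z_a\,\|\cdots\|\,y_{a'}\,\|\,z_{a'},
\]
in which each $z_j$ is accepted by the tag $\mu_j$ of that class. Identical fragments give separate entries. Each fragment gives at most $(\log N)^{O(1)}$ entries.

Choosing one entry for each piece yields strings $y_{k,a}$ for $(k,a)\in S$. Write $y^a=(y_{k,a})_{k\in S_a}$. The choice is an \textit{assembly} if every $y^a$ is admissible for slot $a$. Its \textit{weight} is $\prod_aQ_a(y^a)$, and $\Xi_S$ denotes the total weight of all assemblies.

\textit{Pruning.} Let $\Xi_S^*\triangleq N^{K\beta+1-\hat h(S)}$. While $\Xi_S>2\Xi_S^*$, delete every entry whose assemblies have total weight at least $\Xi_SL/(4N)$, and recompute $\Xi_S$. If this takes more than $\log^2N$ rounds, return the uniform predictor.

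\textit{Prediction.} Using the assemblies that remain, set
\begin{equation}
  q_S(v)\triangleq\frac{2^{-n}}{\Xi_S}\sum_{\text{assemblies}}\ \prod_{a=1}^sW\big(y^a\mid x_a(v)\big).
  \label{eq:qS}
\end{equation}
The average of each product over $v$ is the weight of its assembly, so $q_S$ is a probability distribution. If $S=\emptyset$ or $\Xi_S=0$, let $q_S$ be uniform.

The predictor is $q\triangleq2^{-Ks}\sum_Sq_S$.

\subsection{The Lookup Scheme}

The second scheme does not use slots. Fix $0<\gamma'<\gamma$ and $t>1/\gamma'$, and put
\[
  w'\triangleq\floor{\gamma'\Delta},\qquad
  s'\triangleq\floor{t(\log N)/\Delta},\qquad
  j_0\triangleq\ceil{(\log N)/w'}.
\]
A label consists of $s'$ symbols of $w'$ bits each. The design has one tag for each class, position in $[s']$, and symbol value. A cell is the concatenation of the $s'$ tags selected by its label.

The receiver tests every substring of every fragment against every tag. A fragment \textit{reports} a value for a given class and position if this is the only value whose tag accepts one of its substrings. Whenever a fragment reports values for positions $a-j_0,\ldots,a$ of one class, these $j_0+1$ values are added as a row of table $a$.

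The predictor generates a label symbol by symbol. At a position $a>j_0$, it finds the rows of table $a$ that begin with the preceding $j_0$ symbols. With probability $1/2$ it outputs the last symbol of a uniformly chosen such row, and otherwise it outputs a uniform symbol. If there is no such row, or if $a\le j_0$, it outputs a uniform symbol.

\section{Reliability and Rate Analysis}
\label{sec:analysis}

We first show that the outer code succeeds whenever the gain is large. We then study tags and patterns, and use them to bound the gain of each inner scheme.

\subsection{Reliability of the Outer Code}

\begin{lemma}[From gain to rate]
\label{lem:outer}
For every message $u$, the labels are independent and uniform. Suppose that $q$ is a function of the labels and of randomness independent of the outer design. Then, uniformly in $u$,
\[
  \Pr\{\widehat U\ne u\}\le\Pr\{\gain(q)<R'N\}+o(1).
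\]
\end{lemma}

\begin{proof}
The uniform shift makes $V=(V_1,\ldots,V_m)$ uniform and independent of the delays, buckets, and matrices. Condition on $(V,q)$ with $\gain(q)\ge R'N$. Those three parts of the design keep their original distribution.

Let the \textit{loss} of a bit be minus the logarithm of~\eqref{eq:smooth}, evaluated at the true label. Each loss lies in $[0,\log(2/\epsilon)]$. By the chain rule and $-\log(1-\epsilon)\le2\epsilon$, the losses sum to at most $(\rho+2\epsilon)mn$.

Fix a bucket. Each bit falls in it with probability at most $1/(TB)$. Each label contributes at most one bit, independently of the other labels. Its size has mean at most $\nu$, so it is at least $k$ with probability at most $(e\nu/k)^k$. For $k=n/\sqrt{\log n}$ this is smaller than every power of $1/N$. Hence whp no bucket is too large. The total loss in the bucket has mean at most $(\rho+2\epsilon)\nu$. By the Chernoff bound, it exceeds $(\rho+3\epsilon)\nu$ with probability $2^{-\Omega(\nu)}$.

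Consider the search in this bucket when it is given the true earlier stages. If the loss is at most $(\rho+3\epsilon)\nu$, then at most $2^{(\rho+3\epsilon)\nu}$ words are as likely as the true word or more. A wrong input gives the true word plus a nonzero combination of the rows of the matrix, and this word is uniform on $\F^\ell$. There are at most $2^{\ell-(\rho+4\epsilon)\nu}$ wrong inputs. The search therefore fails with probability at most $2^{-\epsilon\nu}$.

Over all these searches, the expected number of wrong input bits is $m2^{-\Omega(\sqrt n)}$. Whp it is at most $m/n^2$. On that event, induction on the stages shows that every search is given the true earlier stages and that every Reed--Solomon decoder succeeds.
\end{proof}

Since $\gain(q)\le mn$, the requirement $R'N\le mn$ holds for large $N$ whenever the gain is at least $R'N$ whp.

\subsection{Tags and Patterns}

The \textit{parsed trace} of a word divided into segments is the list of the traces of its segments. With $j$ segments of length $b$, a trace arises from at most $(bd+1)^j$ parsed traces. We will use the following consequence of Markov's inequality. Suppose that $\tilde Y$ has law $\tilde Q$ and that $Y$ is its image under a map that is at most $M$-to-one. For every function $F\ge0$ and every $\theta>0$,
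\begin{equation}
  \Pr\{F(Y)>\theta M\tilde Q(\tilde Y)\}\le\frac1\theta\sum_yF(y).
  \label{eq:parse}
\end{equation}

\begin{lemma}[Tag recognition]
\label{lem:tag}
A tag accepts a string independent of it with probability at most $2^{-\gamma\Delta}$. It accepts its own trace with probability $1-2^{-\Omega(\Delta)}$.
\end{lemma}

\begin{proof}
For any fixed $y$, Markov's inequality gives $\Pr\{W_1(y\mid\mu)>2^{\gamma\Delta}Q^*(y)\}\le2^{-\gamma\Delta}$. This proves the first claim.

Let $Y$ and $\tilde Y$ be the trace and parsed trace of $\mu$. Let $\tilde W$ and $\tilde Q$ be the conditional and unconditional laws of $\tilde Y$, and fix $\eta>0$. By Hoeffding's inequality and~\eqref{eq:parse}, with probability $1-2^{-\Omega(\Delta)}$,
\[
  W_1(Y\mid\mu)\ge\tilde W(\tilde Y\mid\mu)\ge2^{(I^*/b-\eta)\Delta}\tilde Q(\tilde Y),
  \qquad
  Q^*(Y)\le2^{\eta\Delta}(bd+1)^{\Delta/b}\tilde Q(\tilde Y).
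\]
For small $\eta$, \eqref{eq:tagrate} then gives $W_1(Y\mid\mu)>2^{\gamma\Delta}Q^*(Y)$. The empty string satisfies this inequality with probability at most $2^{-\gamma\Delta}$, so the second claim follows.
\end{proof}

A slot is \textit{intact} in copy $k$ if that copy has no cut immediately after any coordinate of the slot. Let $\omega_i$ be the set of pairs $(k,a)$ such that slot $a$ of cell $i$ is intact in copy $k$ and lies in a retained fragment. The next lemma holds both when slots are adjacent and when they are separated by tags.

\begin{lemma}[Pattern averages]
\label{lem:patterns}
Whp every fragment comes from at most $L$ coordinates. For uniformly bounded functions $\varphi_1,\ldots,\varphi_m$, whp
\[
  \sum_{i=1}^m\varphi_i(\omega_i)=\sum_{i=1}^m\E\,\varphi_i(\omega^\circ)+o(m),
\]
uniformly in the choice of the functions.
\end{lemma}

\begin{proof}
The first claim follows from $KN(1-p_N)^{L}\to0$. A slot is intact with probability tending to $e^{-\alpha/t}$. The tags of a given cell have a cut after one of their coordinates with probability $O(\Delta p_N)=o(1)$. Thus the law of $\omega_i$ tends to that of $\omega^\circ$, uniformly in $i$.

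If two cells are more than $L$ coordinates apart, then whp every copy has a cut between them. Given this event, their patterns are independent and have unchanged laws. The variance of the sum is therefore $o(m^2)$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Gain of the Assembly Scheme}

The \textit{span} of a nonempty substring of the trace of the codeword is the smallest interval of coordinates that produces all its symbols. A \textit{false alarm} is a substring whose span has at most $L$ coordinates and which is accepted by a tag not transmitted on any coordinate of that span. An entry is \textit{clean} if its fragment comes from at most $L$ coordinates and contains no false alarm.

\begin{lemma}[Clean entries]
\label{lem:clean}
Whp at most $N/L$ entries are not clean. Every clean entry has a source cell and a copy such that each of its strings $y_a$ is close to the trace of slot $a$ of that cell in that copy. Each cell is the source of at most $(\log N)^{O(1)}$ entries.
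\end{lemma}

\begin{proof}
A substring is specified by its copy, its span, and two offsets in $[d]$. It is independent of every tag not transmitted on the span. There are $(\log N)^{O(1)}$ tags, so Lemma~\ref{lem:tag} bounds the expected number of false alarms by $N(\log N)^{O(1)}2^{-\gamma\Delta}$. Each false alarm spoils at most one fragment. Markov's inequality and Lemma~\ref{lem:patterns} give the first claim.

The fragment of a clean entry meets at most one cell of the class of the entry. The span of each $z_j$ must therefore meet the tag $\mu_j$ of that cell. Both $z_j$ and the trace of $\mu_j$ have length at most $d\Delta$, so their corresponding endpoints differ by at most $d\Delta$. The strings between consecutive $z_j$ are thus close to the true slot traces. Finally, a cell meets $O(\log N)$ fragments, which gives the last claim.
\end{proof}

A few unclean entries could dominate $\Xi_S$. Pruning prevents this at a negligible cost.

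\begin{lemma}[Pruning]
\label{lem:prune}
Whp, for every $S$, pruning ends after $O(\log N)$ rounds and deletes $o(m)$ entries.
\end{lemma}

\begin{proof}
We first bound the total weight $\Xi_S^{\mathrm{cl}}$ of the assemblies whose entries are all clean. Fix strings $y=(y_{k,a})_{(k,a)\in S}$ such that every $y^a$ is admissible. Given a clean assembly with these strings, group its pieces by source cell. This yields a partition $\pi\vdash S$ and a distinct cell for each $A\in\pi$.

The traces of different slots are independent. By Lemma~\ref{lem:clean} and~\eqref{eq:admissible}, a given cell has slot traces that allow it to be the source of all pieces of $A$ with probability at most
\[
  \prod_{a:A_a\ne\emptyset}Q_a^+\big((y_{k,a})_{k\in A_a}\big)\le2^{r\beta|A|-rs\,h(A)}.
\]
These events are independent for distinct cells. Also $rs=\log N-O(1)$ and $r|S|\le K\log N$. The expected number of clean assemblies with strings $y$ is therefore at most
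\[
  (\log N)^{O(1)}\sum_{\pi\vdash S}\ \prod_{A\in\pi}m\,2^{r\beta|A|-rs\,h(A)}
  \le(\log N)^{O(1)}N^{K\beta-\hat h(S)}.
\]
Since $\sum_y\prod_aQ_a(y^a)\le1$, the same bound holds for $\E\,\Xi_S^{\mathrm{cl}}$. Hence whp $\Xi_S^{\mathrm{cl}}\le\Xi_S^*$ for all $S$.

Assume this event and that of Lemma~\ref{lem:clean}, and consider a round of pruning. Since $\Xi_S>2\Xi_S^*$, the assemblies with an unclean entry carry more than half of the weight. The unclean entries that survive the round account for at most a fraction $(N/L)\cdot L/(4N)=1/4$ of the weight. The round thus removes at least a quarter of $\Xi_S$. Initially $\Xi_S\le N^{O(1)}$, while $\Xi_S^*\ge N^{-O(1)}$, so there are $O(\log N)$ rounds.

An assembly has at most $Ks$ entries, so a round deletes at most $4KsN/L$ entries. The total is $O(N/\log^2N)=o(m)$.
\end{proof}

\begin{proposition}[Achievability at a fixed resolution]
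\label{prop:achieve}
If $0\le R<C_t-(K\beta+3)/t$, then the assembly scheme satisfies~\eqref{eq:ensemble} with the running times of Theorem~\ref{thm:poly}.
\end{proposition}

\begin{proof}
Call cell $i$ \textit{good} if the following conditions hold.
\begin{enumerate}
\item No copy is cut after a coordinate of one of its tags, and each of its tags accepts all $K$ of its traces.
\item For every $a$, the $K$ traces of slot $a$ form an admissible tuple.
\item For every $S$, its true traces satisfy $\prod_aW(y^a\mid x_a(V_i))\ge N^{-g(S)-1}$.
\end{enumerate}
Each condition holds with probability $1-o(1)$. The first follows from Lemma~\ref{lem:tag} and $\Delta p_N\to0$.

For the second, parse the traces $Y_J$ of slot $a$ into blocks. Apply~\eqref{eq:parse} with $F=Q_a^+$, $M=(td+1)^{r|J|}$, and $\theta=2^{r/2}$. The exceptional probability is $N^{o(1)}2^{-r/2}=o(1)$. The law of large numbers gives $\tilde Q(\tilde Y_J)\le2^{-rH_a(J)+r/2}$ whp. Together these bounds give~\eqref{eq:admissible}.

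For the third, the conditional probability of the traces is at least that of the parsed traces. By the law of large numbers, the latter is $N^{-g(S)+o(1)}$ whp.

By Markov's inequality, whp all but $o(m)$ cells are good. Let $i$ be good, and let $S\preceq\omega_i$ attain $\Phi_P(\omega_i)$. Each piece of $S$ lies, with its neighboring tags, inside one retained fragment. The true traces therefore form an assembly for $S$. An entry plays this role for at most one cell. By Lemma~\ref{lem:prune}, these assemblies survive pruning for all but $o(m)$ cells. For each remaining cell, the corresponding term of~\eqref{eq:qS} gives
\[
  2^nq(V_i)\ge2^{-Ks}\,\frac{N^{-g(S)-1}}{2\Xi_S^*}=2^{-Ks-1}N^{\Phi_P(\omega_i)-K\beta-2}.
\]
Every cell satisfies $2^nq(V_i)\ge2^{-Ks}$, because $q_\emptyset$ is uniform. By Lemma~\ref{lem:patterns} and the choice of $P$, whp
\[
  \gain(q)\ge\big(tC_t-K\beta-3-o(1)\big)\,m\log N=\Big(C_t-\frac{K\beta+3}{t}-o(1)\Big)N.
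\]
Choose $R'$ strictly between $R$ and $C_t-(K\beta+3)/t$. Lemma~\ref{lem:outer} gives~\eqref{eq:ensemble}.

It remains to bound the decoding time. Given any prefix of a uniform label, the blocks of a slot are independent with known laws. The probability of given traces is then computed in time $(\log N)^{O(1)}$ by dynamic programming over the block number and the position in each trace. The same method evaluates the tag tests. Each value of $Q_a^+$ is a sum of $N^{o(1)}$ such probabilities.

Every list has at most $N^{1+o(1)}$ entries. The weight and admissibility of an assembly factor over the slots. The factor of slot $a$ involves only the pieces that cover it, of which there are at most $K$, and every piece covers an interval of slots. Sweep the slots from left to right, keeping a table of partial sums indexed by the entries of the pieces that cover the current slot. Sum out the pieces that end before introducing those that begin. This computes $\Xi_S$ in time $N^{K+o(1)}$.

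Restricting one list to a single entry gives the weight used in pruning. Replacing each $Q_a$ in the weights by its conditional version given a label prefix gives, after normalization, the probability of that prefix under $q_S$. Pruning and outer decoding need $N^{1+o(1)}$ sweeps, for a total time of $N^{K+1+o(1)}$.
\end{proof}

\subsection{Proof of Almost-Linear Decoding}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Use the lookup scheme. For $a>j_0$, the \textit{window} $(i,a)$ consists of positions $a-j_0,\ldots,a$ of cell $i$. There are $(1-1/(\gamma't)+o(1))N/\Delta$ windows, each with $(j_0+1)\Delta\sim(\log N)/\gamma'$ coordinates. A window lies inside a retained fragment of some copy with probability tending to
\[
  \zeta\triangleq1-\big(1-\kappa e^{-\alpha/\gamma'}\big)^K.
\]
The variance argument of Lemma~\ref{lem:patterns} shows that whp a fraction $\zeta+o(1)$ of the windows do so.

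Condition on the labels, cuts, and losses, and consider a fragment that comes from at most $L$ coordinates. It meets at most one cell of each class. By Lemma~\ref{lem:tag}, whp every tag lying wholly inside it accepts its trace. The probability that a tag not transmitted on its coordinates accepts one of its substrings is at most $2^{w'}(\log N)^{O(1)}2^{-\gamma\Delta}=o(1)$. Outside these failure events, the fragment reports every window inside it correctly. By Markov's inequality, whp at least a fraction $\zeta-o(1)$ of the windows appear in their tables.

Let $n_{i,a}$ be the number of rows of table $a$ that begin with the first $j_0$ symbols of window $(i,a)$. For fixed $a$, these $m$ initial strings are independent and uniform on a set of size at least $N$. Some value occurs $k$ times among them with probability at most $\binom mkN^{1-k}\le N/k!$. So whp, for all $a$, no value occurs more than $\log N$ times. The tables have at most $N(\log N)^{O(1)}$ rows, and hence $\sum_{i,a}n_{i,a}\le N(\log N)^{O(1)}$. By concavity,
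\[
  \sum_{i,a}\log(1+n_{i,a})=O\Big(\frac N\Delta\log\log N\Big)=o(N).
\]

The predictor gives every symbol probability at least $2^{-w'-1}$. If window $(i,a)$ appears in its table, the true symbol at position $a$ has probability at least $1/(2n_{i,a})$. Therefore whp
\[
  \gain(q)\ge\big((\gamma'-1/t)\,\zeta-o(1)\big)N.
\]
Choose $\gamma'<\gamma$ close to $C_W$ and $t$ large, so that $(\gamma'-1/t)\zeta>R$, and apply Lemma~\ref{lem:outer}.

There are $N^{o(1)}$ tags, so the tables are built and sorted in time $N^{1+o(1)}$. A conditional probability of $q$ then requires a constant number of binary searches.
\end{proof}

\section{Converse and Capacity Evaluation}
\label{sec:converse}

Fix $t$, and divide an arbitrary codeword $x$ into $m=\floor{N/(srt)}$ cells $x_1,\ldots,x_m$ of adjacent slots, leaving $O(\log N)$ coordinates over. The converse has three steps. We replace the output by a multiset of pieces. We bound the likelihood of this multiset by a product over cells. Finally, we compare that product with a measure that does not depend on the codeword.

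In the converse, all traces are parsed into blocks. For any pattern $A$, let $Y_{i,A}$ be the parsed traces of cell $i$ at the pairs in $A$, whether or not they are received. Let $W_A(\cdot\mid x_i)$ be their law, and define
\[
  \calZ\triangleq\text{the multiset of pairs }(f,Y_{i,f}),\quad i\in[m],\ f\text{ a piece of }\omega_i.
\]

\subsection{Reduction to Pieces}

\begin{lemma}[Side information]
\label{lem:side}
There is a constant $c_0=c_0(K,\alpha,d,|\calB|)$ such that whp a fixed rule recovers $\calY$ from $\calZ$ and a string of $\floor{c_0N/t}$ bits.
\end{lemma}

\begin{proof}
Each retained fragment consists of a prefix, zero or more pieces from consecutive cells, and a suffix. The prefix and suffix come from slots that are not intact or from the leftover coordinates. Whp there are at most $2K\alpha N/\log N$ cuts. The prefixes and suffixes then have total length at most $2dK\alpha N/t+o(N)$.

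Sort $\calZ$. For each piece in turn, record its prefix if it is first in its fragment. Record its suffix if it is last, and otherwise the rank of the next piece. Then list the fragments that contain no piece. At most $Km$ pieces have a successor, so the ranks take $(K+o(1))N/t$ bits. Each recorded symbol takes a number of bits depending only on $|\calB|$, and the delimiters take $o(N)$ bits.
\end{proof}

\subsection{Likelihood of the Pieces}

In this subsection and the next, we fix $x$ and $\boldsymbol\omega=(\omega_1,\ldots,\omega_m)$. The cells then have independent traces. Write $p(z)=\Pr\{\calZ=z\mid x,\boldsymbol\omega\}$. All estimates are uniform in $x$ and $\boldsymbol\omega$. Define
\[
  \lambda_A(y)\triangleq\sum_{j=1}^mW_A(y\mid x_j),\qquad
  \Gamma_i(y)\triangleq\sum_{\pi\vdash\omega_i}\ \prod_{A\in\pi}\min\{1,\lambda_A(y_A)\}.
\]

\begin{lemma}[Product bound]
\label{lem:product}
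Whp $p(\calZ)\le2^{o(N)}\prod_{i=1}^m\Gamma_i(Y_{i,\omega_i})$.
\end{lemma}

\begin{proof}
Call a possible value $y$ of $Y_{i,\omega_i}$ \textit{present} in $z$ if $(f,y_f)\in z$ for every piece $f$ of $\omega_i$. If $y$ is present in $\calZ$, then grouping its pieces by source gives $\pi\vdash\omega_i$ and distinct cells $j_A$ with $Y_{j_A,A}=y_A$. For each $\pi$, ignore the groups with $\lambda_A(y_A)>1$ and take a union bound over the cells of the others. This shows that $y$ is present with probability at most $\Gamma_i(y)$. Hence
\[
  F_i(z)\triangleq\sum_{y\text{ present in }z}\frac{W_{\omega_i}(y\mid x_i)}{\Gamma_i(y)}
\]
satisfies $\E F_i(\calZ)\le1$. By Markov's inequality and the inequality of arithmetic and geometric means, whp $\prod_iF_i(\calZ)\le(\log N)^m=2^{o(N)}$.

If the values $y_1,\ldots,y_m$ produce the multiset $z$, then each $y_i$ is present in $z$. Therefore
\[
  \E\,\frac{p(\calZ)}{\prod_i\Gamma_i(Y_{i,\omega_i})F_i(\calZ)}
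  =\sum_zp(z)\sum_{(y_1,\ldots,y_m)\mapsto z}\ \prod_{i=1}^m\frac{W_{\omega_i}(y_i\mid x_i)}{\Gamma_i(y_i)F_i(z)}
  \le\sum_zp(z)=1.
\]
Another use of Markov's inequality completes the proof.
\end{proof}

The sums $\lambda_A$ depend on the whole codeword. The next lemma shows that, at the traces of cell $i$, they are controlled by that cell and a small sample of the others. Let $\calI\subseteq[m]$ contain each index independently with probability $1/\log N$, independently of the channel, and put
\[
  \lambda'_A(y)\triangleq\sum_{j\in\calI}W_A(y\mid x_j),\qquad
  G_i\triangleq1+\sum_{A\ne\emptyset}\frac{\lambda_A(Y_{i,A})}{W_A(Y_{i,A}\mid x_i)+\lambda'_A(Y_{i,A})}.
\]

\begin{lemma}[Subsampling]
\label{lem:sample}
Whp $|\calI|\le2m/\log N$ and $\prod_iG_i\le2^{o(N)}$.
\end{lemma}

\begin{proof}
The first claim follows from the Chernoff bound. Fix $A$ and $y$, and write $w_j=W_A(y\mid x_j)$. Summing over the indices with $w_i>0$,
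\[
  \sum_i\E\,\frac{w_i}{w_i+\lambda'_A(y)}
  \le\sum_i\E\,\frac{w_i}{w_i+\sum_{j\in\calI\setminus\{i\}}w_j}
  =(\log N)\,\E\sum_{i\in\calI}\frac{w_i}{\sum_{j\in\calI}w_j}
  \le\log N.
\]
Multiply by $\lambda_A(y)$ and sum over $y$ and $A$. Since $\sum_y\lambda_A(y)=m$, we obtain $\E\sum_iG_i=O(m\log N)$. Whp the average of the $G_i$ is at most $\log^2N$, and their product is then at most $(\log N)^{2m}=2^{o(N)}$.
\end{proof}

\subsection{A Reference Measure}

Let $P^{(i)}$ be the profile whose $a$th component is the empirical distribution of the $r$ blocks in slot $a$ of $x_i$. Write $h_i$, $\hat h_i$, $g_i$, and $\Phi_i$ for the corresponding functions.

\begin{lemma}[Domination]
\label{lem:reference}
There is a function $\Psi\ge0$, depending on neither $x$ nor $\boldsymbol\omega$, such that $\sum_z\Psi(z)\le2^{o(N)}$ and whp
\[
  p(\calZ)\le2^{o(N)}\,N^{\sum_i\Phi_i(\omega_i)}\,\Psi(\calZ).
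\]
\end{lemma}

\begin{proof}
We first define $\Psi$. For a profile $P$, let $Q_{P,A}$ be the law of the parsed traces at $A$ when the blocks are drawn independently from $P$. There are $(\log N)^{O(1)}$ possible empirical profiles. Let $\bar Q_A$ be the average of $Q_{P,A}$ over them.

A \textit{group} is a pair $(A,y)$ of a nonempty pattern and parsed traces at $A$. It \textit{splits} into the pairs $(f,y_f)$, where $f$ runs over the pieces of $A$. For a list $\sigma$ of at most $2m/\log N$ cell words, put
\[
  \Lambda_\sigma(A,y)\triangleq\min\Big\{\frac12,\ m\bar Q_A(y)+\sum_{x'\in\sigma}W_A(y\mid x')\Big\}.
\]
Let $\Psi(z)$ be the sum, over all $\sigma$ and all multisets of groups that split into $z$, of the product of $\Lambda_\sigma$ over the multiset. There are $2^{O(m)}$ lists $\sigma$, and $\sum_{A,y}\Lambda_\sigma(A,y)=O(m)$. Since $(1-u)^{-1}\le4^u$ for $0\le u\le1/2$,
\[
  \sum_z\Psi(z)=\sum_\sigma\prod_{(A,y)}\frac1{1-\Lambda_\sigma(A,y)}\le2^{O(m)}=2^{o(N)}.
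\]

Next, define the total deviation of cell $i$ by
\[
  E_i\triangleq\sum_{A}\Big(\big|\log W_A(Y_{i,A}\mid x_i)+g_i(A)\log N\big|
  +\big|\log Q_{P^{(i)},A}(Y_{i,A})+h_i(A)\log N\big|\Big).
\]
The two log-probabilities have means $-rs\,g_i(A)$ and $-rs\,h_i(A)$. Each is a sum of at most $rs$ independent terms. These terms are $O(\log r)$ in absolute value, because every block that occurs has empirical probability at least $1/r$. Thus $\E E_i=O(\sqrt r\log r)=o(\log N)$, and whp $\sum_iE_i=o(N)$.

We now bound $\Gamma_i$. By the definition of $G_i$,
\[
  \min\{1,\lambda_A(Y_{i,A})\}\le G_i\big(W_A(Y_{i,A}\mid x_i)+\min\{1,\lambda'_A(Y_{i,A})\}\big).
\]
Substitute this into $\Gamma_i$, expand, and keep the largest of the $O(1)$ terms. We obtain $S\preceq\omega_i$ and partitions $\pi'\vdash S$ and $\pi''\vdash\omega_i\setminus S$ such that
\begin{equation}
  \Gamma_i(Y_{i,\omega_i})\le O\big(G_i^{Ks}\big)\prod_{A\in\pi'}W_A(Y_{i,A}\mid x_i)\prod_{A\in\pi''}\min\{1,\lambda'_A(Y_{i,A})\}.
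  \label{eq:split}
\end{equation}

The pieces of $S$ are now regrouped. Let $S'$ be the union of the pieces $f$ of $S$ with $h_i(f)\ge1$. Let $\pi^*\vdash S$ consist of a partition attaining $\hat h_i(S')$, together with the other pieces as singletons. By the monotonicity of $h_i$ and $g_i$ and the subadditivity of $g_i$,
\[
  \sum_{A\in\pi^*}\big(h_i(A)-1\big)^+=\hat h_i(S')\le\Phi_i(\omega_i)+g_i(S')\le\Phi_i(\omega_i)+\sum_{A\in\pi'}g_i(A).
\]
It follows that
\begin{align*}
  \prod_{A\in\pi'}W_A(Y_{i,A}\mid x_i)
  &\le2^{E_i}N^{\Phi_i(\omega_i)}\prod_{A\in\pi^*}\min\{1,N^{1-h_i(A)}\}\\
  &\le4^{E_i}N^{\Phi_i(\omega_i)}\prod_{A\in\pi^*}\min\{1,NQ_{P^{(i)},A}(Y_{i,A})\}.
\end{align*}
Moreover, $NQ_{P^{(i)},A}\le(\log N)^{O(1)}m\bar Q_A$. With $\sigma=(x_j)_{j\in\calI}$, inequality~\eqref{eq:split} gives
\[
  \Gamma_i(Y_{i,\omega_i})\le(G_i\log N)^{O(1)}\,4^{E_i}N^{\Phi_i(\omega_i)}\prod_{A\in\pi^*\cup\pi''}\Lambda_\sigma(A,Y_{i,A}).
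\]
Multiply over $i$. The groups that appear split into exactly $\calZ$, so on the event $|\calI|\le2m/\log N$ their product is one of the terms of $\Psi(\calZ)$. Lemmas~\ref{lem:product} and~\ref{lem:sample} complete the proof.
\end{proof}

\subsection{Proof of the Capacity Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:capacity} and~\ref{thm:poly}]
Let $\boldsymbol\omega$ be random again. For every codeword, Lemma~\ref{lem:patterns} and~\eqref{eq:Ct} give $\sum_i\Phi_i(\omega_i)\le m(tC_t+o(1))$ whp. Since $mt\log N\sim N$, Lemma~\ref{lem:reference} shows that whp
\begin{equation}
  p(\calZ)\le2^{(C_t+o(1))N}\Psi(\calZ).
  \label{eq:dominate}
\end{equation}

Consider any code. Let $\mathcal D(z)$ be the set of messages that its decoder outputs on the multisets recovered from $z$ by the rule of Lemma~\ref{lem:side}. Then $|\mathcal D(z)|\le2^{c_0N/t}$. Outside an event of probability $o(1)$, correct decoding implies both~\eqref{eq:dominate} and $U\in\mathcal D(\calZ)$. Hence
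\[
  \Pr\{\widehat U=U\}
  \le o(1)+\frac1{|\calU_N|}\sum_z\sum_{u\in\mathcal D(z)}2^{(C_t+o(1))N}\Psi(z)
  \le o(1)+\frac{2^{(C_t+c_0/t+o(1))N}}{|\calU_N|}.
\]
At any limiting rate above $C_t+c_0/t$, the error probability therefore tends to one. With Proposition~\ref{prop:achieve}, this proves~\eqref{eq:sandwich}.

Since $\beta/t\to0$, it follows that $C_t\to C$. A rate above $C$ exceeds $C_t+c_0/t$ for some $t$, which gives the strong converse. A rate below $C$ is below $C_t-(K\beta+3)/t$ for some $t$, and Proposition~\ref{prop:achieve} gives Theorem~\ref{thm:poly}.
\end{proof}

\subsection{Proof of the Closed Forms}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Mark each of $t^2$ slots independently with probability $e^{-\alpha'/t}$, and let $f$ range over the maximal marked runs. For an integer $0\le j\le t^2$, the sum $\sum_f(|f|-j)^+$ counts the fully marked intervals of $j+1$ slots. Its mean is $(t^2-j)e^{-\alpha'(j+1)/t}$. If $u_t\to u>0$, rounding $t/u_t$ up and down gives
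\begin{equation}
  \frac1t\,\E\sum_f\Big(\frac{u_t|f|}{t}-1\Big)^+\longrightarrow ue^{-\alpha'/u}.
  \label{eq:runs}
\end{equation}

(a) With one copy, $h$ and $g$ are additive over pieces, so the finest partition attains $\hat h$. Thus $\Phi_P(\omega)=\sum_f(h(f)-g(f)-1)^+$. This is largest when every $P_a$ maximizes $I(X;Y_1)$. In that case $h(f)-g(f)=u_t|f|/t$ with $u_t\to C_W$. Each run is retained with probability $\kappa$, and~\eqref{eq:runs} gives the result.

(b) Here $g=0$, and the uniform profile maximizes every $h(A)$. For this profile, $t\,h(A)$ is the number of slots covered by $A$. Removing from $S$ a piece with at most $t$ slots does not decrease $\hat h(S)$, since that piece could form a group by itself. We may therefore assume that all pieces are longer.

Let $f^-$ be the slot interval of $f$ without its last $t$ slots. A group covers at least $t$ more slots than the union of its intervals $f^-$, with equality if that union is an interval. Grouping the pieces by the components of $\bigcup_ff^-$ shows that $t\,\hat h(S)=|\bigcup_ff^-|$. Hence $t\,\Phi_P(\omega)$ counts the slots $a\le s-t$ for which some piece covers $a,\ldots,a+t$. For $\omega^\circ$, each such event has probability $1-(1-\kappa e^{-\alpha(t+1)/t})^K$. Letting $t\to\infty$ proves (b).

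(c) The function $g$ does not depend on the profile. Each $H_a(J)$ is concave in $P_a$ and unchanged when a fixed vector is added to the input. The uniform profile is therefore optimal.

Join two pieces if their slot intervals intersect, and let $|o|$ be the length of the intersection for an edge $o$. This graph is a bipartite interval graph, hence a forest. For a group $A$, we have $t\,h(A)=\sum_f|f|-c_2\sum_o|o|$, with sums over the pieces and edges inside $A$. An optimal partition has connected groups. In a forest, such partitions correspond to sets of edges, and each chosen edge reduces the number of groups by one. Thus
\[
  \hat h(S)-g(S)=\sum_{f\text{ in }S}\Big(\frac{c_1|f|}{t}-1\Big)-\sum_{o\text{ in }S}\Big(\frac{c_2|o|}{t}-1\Big)^+.
\]
The intersections at a piece $f$ are disjoint subintervals of it, and $c_2\le c_1$. Their terms therefore sum to at most $(c_1|f|/t-1)^+$. So it is optimal to include exactly the pieces with $c_1|f|>t$, and
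\[
  \Phi_P(\omega)=\sum_f\Big(\frac{c_1|f|}{t}-1\Big)^+-\sum_o\Big(\frac{c_2|o|}{t}-1\Big)^+.
\]
Before losses, the intersections are the maximal runs of slots included in both copies. Each survives with probability $\kappa^2$. Apply~\eqref{eq:runs} with $\alpha'=\alpha$ to each copy and with $\alpha'=2\alpha$ to the intersections.

(d) For the uniform profile, $h$ is the same as in (b), and $g(S)\le tH_2(\delta)$ for every $S$. Hence $C$ is at least the capacity in (b) minus $H_2(\delta)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We determined the capacity of the torn-paper channel with any fixed number of copies, fragment loss, and edit errors that may be shared between copies. Staggered revelation attains this capacity in polynomial time, with an exponent that does not depend on the rate. It runs in almost-linear time for one noisy copy and for noiseless binary copies. Two questions remain open. The first is whether the decoding exponent must grow with the number of independently corrupted copies. The second is whether the sampled design can be replaced by an explicit one.

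\begin{thebibliography}{99}

\bibitem{SV} I. Shomorony and A. Vahid, ``Torn-paper coding,'' \textit{IEEE Trans. Inf. Theory}, vol.~67, no.~12, pp.~7904--7913, 2021.

\bibitem{XW} R. Xu and L. Wang, ``Achieving torn-paper channel capacity with successive revelation,'' arXiv:2608.24506, 2026.

\bibitem{LRcodes} J. Liu and N. Raviv, ``Capacity achieving torn paper codes,'' arXiv:2609.00522, 2026.

\bibitem{RVS} A. N. Ravi, A. Vahid, and I. Shomorony, ``Recovering a message from an incomplete set of noisy fragments,'' \textit{IEEE Trans. Inf. Theory}, 2026, arXiv:2407.05544.

\bibitem{LRnoisy} J. Liu and N. Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.

\bibitem{LRlocal} J. Liu and N. Raviv, ``Improved torn paper coding via local alignment,'' arXiv:2605.23076, 2026.

\bibitem{Walter} F. Walter, M. Abu-Sini, N. Weinhardt, and A. Wachter-Zeh, ``Coding schemes for the noisy torn paper channel,'' arXiv:2601.11501, 2026.

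\bibitem{AH} M. Abu-Sini and R. Heckel, ``Near optimal code construction for the adversarial torn paper channel with edit errors,'' arXiv:2601.14088, 2026.

\bibitem{shotgun} A. N. Ravi, A. Vahid, and I. Shomorony, ``Coded shotgun sequencing,'' \textit{IEEE J. Sel. Areas Inf. Theory}, 2022, arXiv:2110.02868.

\bibitem{NKP} H. Narayanan, P. Krishnan, and N. Parekh, ``On achievable rates for the shotgun sequencing channel with erasures,'' arXiv:2401.16342, 2024.

\bibitem{ANK} M. I. Ali, H. Narayanan, and P. Krishnan, ``A converse for the capacity of the shotgun sequencing channel with erasures,'' arXiv:2509.21216, 2025.

\bibitem{Lenz} A. Lenz, P. H. Siegel, A. Wachter-Zeh, and E. Yaakobi, ``The noisy drawing channel: Reliable data storage in DNA sequences,'' \textit{IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{WM} N. Weinberger and N. Merhav, ``The DNA storage channel: Capacity and error probability bounds,'' \textit{IEEE Trans. Inf. Theory}, vol.~68, 2022, arXiv:2109.12549.

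\bibitem{Goyal} K. Goyal, S. Pearson, J. Ribeiro, and S. Kas Hanna, ``The synthesis--sequencing channel for DNA-based data storage,'' arXiv:2606.07216, 2026.

\bibitem{Geno} H.-P. Wang and V. Guruswami, ``Geno-weaving: Low-complexity capacity-achieving DNA storage,'' arXiv preprint, 2024.

\bibitem{Foschini} G. J. Foschini, ``Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas,'' \textit{Bell Labs Tech. J.}, vol.~1, no.~2, pp.~41--59, 1996.

\bibitem{Forney} G. D. Forney, Jr., \textit{Concatenated Codes}. MIT Press, 1966.

\bibitem{Gallager} R. G. Gallager, \textit{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Dobrushin} R. L. Dobrushin, ``Shannon's theorems for channels with synchronization errors,'' \textit{Probl. Peredachi Inf.}, vol.~3, no.~4, pp.~18--36, 1967.

\bibitem{FD} D. Fertonani and T. M. Duman, ``Novel bounds on the capacity of the binary deletion channel,'' \textit{IEEE Trans. Inf. Theory}, vol.~56, no.~6, pp.~2753--2765, 2010.

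\bibitem{Lovasz} L. Lov\'asz, ``Submodular functions and convexity,'' in \textit{Mathematical Programming: The State of the Art}. Springer, 1983, pp.~235--257.

\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \textit{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.

\bibitem{Pisier} G. Pisier, ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' \textit{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{Gao} S. Gao, ``A new algorithm for decoding Reed--Solomon codes,'' in \textit{Communications, Information and Network Security}. Kluwer, 2003, pp.~55--68.

\end{thebibliography}

\end{document}
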